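\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OX}{\mathcal{O}_X}
\newcommand{\clspan}{\overline{\operatorname{span}}\,}

\begin{document}

\title[A Short Proof of Cuntz-Krieger Uniqueness]{A Short Proof of the Cuntz-Krieger Uniqueness Theorem for Cuntz-Pimsner Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Cuntz-Krieger Uniqueness Theorem of Ery\"uzl\"u Paulovicks and Tomforde for $C^*$-correspondences satisfying Condition~(S). The proof uses neither the structure theory of the core nor the Gauge-Invariant Uniqueness Theorem, and it replaces the estimates of the original argument by the computation of one kernel. A small addition extends the theorem to left actions that are not injective.
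\end{abstract}

\maketitle

\section{Introduction}

Pimsner's construction \cite{Pim}, in the form given to it by Katsura \cite{Kat}, associates a $C^*$-algebra $\OX$ to each $C^*$-correspondence $X$ over a $C^*$-algebra $A$. Since $\OX$ is defined by a universal property, its representations are easy to produce, and the difficulty lies in recognizing the faithful ones. For a graph in which every cycle has an exit (Condition~(L)), the Cuntz-Krieger Uniqueness Theorem says that faithfulness can be tested on the vertex projections.

Ery\"uzl\"u Paulovicks and Tomforde found a counterpart of Condition~(L) for $C^*$-correspondences, called Condition~(S). They proved that when it holds, every $*$-homomorphism $\rho$ on $\OX$ that is injective on $A$ is injective \cite[Theorem~3.9]{ET}. Their results have since been applied to ordinal graphs \cite{Jon} and quantum graphs \cite{HIN}. Their proof, the only one we know of, has three main ingredients. The first is the analysis of the core of $\OX$ by Fowler, Muhly, and Raeburn \cite[Proposition~4.6 and Corollaries~4.8 and~4.9]{FMR}, which identifies the core with a direct limit of subalgebras of $\Li(X^{\otimes n})$ and shows that $\rho$ is injective on it. The second is a technical lemma \cite[Lemma~3.7]{ET}, in which two successive choices of almost norming vectors compress a positive element to within $\epsilon$ of an element of $A$ of prescribed norm. The third is an approximation lemma for positive elements \cite[Lemma~3.8]{ET}.

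In Section~\ref{CK-sec} we prove the same theorem without these ingredients. Rather than search for one compression that almost preserves a norm, we compress to the subspaces generated by $X^{\otimes n} \otimes \zeta$ for \emph{all} long nonreturning vectors $\zeta$ at once. These compressions kill the terms of nonzero degree, and on the terms of degree zero they are multiplicative. Their direct sum therefore preserves the norm of the degree-zero part as soon as it has trivial kernel. The kernel is computed from a single fact: no nonzero element of the core annihilates $X$. Injectivity of $\rho$ on the core is never needed as a separate step.

Section~\ref{kernel-sec} is not needed for this proof. There we show that adding a few subspaces to the direct sum accommodates a left action with a kernel, which gives an answer to \cite[Question~2]{ET}.

Several of the ideas we use are due to others. The reduction to an inequality for a faithful conditional expectation, which \cite{ET} also uses, goes back to Cuntz \cite{Cun} and Cuntz and Krieger \cite{CK}. So does the use of a projection that kills terms of nonzero degree and is multiplicative on a piece of the core; see \cite[Section~3]{BPRS} for graphs. In those papers the piece is finite-dimensional and the projection is built from paths. Our point is that Condition~(S) supplies suitable subspaces for an arbitrary correspondence. Nonreturning vectors, and the action of the core on tensor powers, appear in Katsura's work on topological graphs \cite[Section~5]{Kat3}. The statement of Lemma~\ref{ann-lem} can be deduced from \cite{FMR}, and our direct proof adapts the approximate identity step in Kakariadis's proof of the Gauge-Invariant Uniqueness Theorem \cite{Kak} (see also \cite[Section~5]{Kat}). Uniqueness theorems under different hypotheses, phrased in terms of the spectrum of $A$, are proved in \cite{CKO}.

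\section{Preliminaries}

We need only the definition of $\OX$ and its first properties, for which we refer to \cite{Kat}.

A \emph{$C^*$-correspondence} over $A$ is a right Hilbert $A$-module $X$ with a left action given by a $*$-homomorphism $\phi : A \to \Li(X)$. We write $\K(X)$ for the closed span of the operators $\Theta_{\xi,\eta} : \zeta \mapsto \xi \langle \eta, \zeta \rangle$, and set
$$J_X := \{ a \in A : \phi(a) \in \K(X) \text{ and } a \ker \phi = 0 \}.$$
A \emph{representation} $(\psi,\pi)$ of $X$ in a $C^*$-algebra $B$ consists of a linear map $\psi : X \to B$ and a $*$-homomorphism $\pi : A \to B$ such that
$$\psi(\xi)^*\psi(\eta) = \pi(\langle \xi,\eta \rangle), \quad \pi(a)\psi(\xi) = \psi(\phi(a)\xi), \quad \psi(\xi)\pi(a) = \psi(\xi a).$$
It induces a $*$-homomorphism $\pi^{(1)} : \K(X) \to B$ with $\pi^{(1)}(\Theta_{\xi,\eta}) = \psi(\xi)\psi(\eta)^*$, and it is \emph{covariant} if $\pi(a) = \pi^{(1)}(\phi(a))$ for all $a \in J_X$.

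The \emph{Cuntz-Pimsner algebra} $\OX$ is generated by a universal covariant representation $(\psi_X,\pi_A)$. The maps $\pi_A$ and $\psi_X$ are injective \cite[Proposition~4.11]{Kat}, so we regard $A$ and $X$ as subsets of $\OX$. Checking on the operators $\Theta_{\xi,\eta}$ shows that
$$\pi_A^{(1)}(T)\, \xi = T\xi \quad \text{and} \quad a \, \pi_A^{(1)}(T) = \pi_A^{(1)}(\phi(a)T) \qquad (T \in \K(X),\ \xi \in X,\ a \in A).$$

Let $X^0 := A$, and for $n \geq 1$ let $X^n \subseteq \OX$ be the closed span of the products of $n$ elements of $X$. This is the canonical isometric copy of $X^{\otimes n}$, with inner product $\xi^*\eta$. The defining relations give
\begin{equation} \label{mult-eq}
X^p X^q \subseteq X^{p+q} \qquad \text{and, when $p \leq q$,} \qquad (X^p)^* X^q \subseteq X^{q-p}.
\end{equation}
A \emph{monomial of type $(p,q)$} is an element $\mu\nu^*$ with $\mu \in X^p$ and $\nu \in X^q$. By \eqref{mult-eq}, the monomials span a dense $*$-subalgebra of $\OX$, and the product of monomials of types $(p,p)$ and $(q,q)$ is a monomial of type $(r,r)$ with $r = \max\{p,q\}$. The \emph{core} $\F$ is the $C^*$-algebra densely spanned by the monomials of type $(p,p)$, $p \geq 0$.

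Universality provides the \emph{gauge action} $\gamma$ of $\T$ on $\OX$, where $\gamma_z$ fixes $A$ and multiplies $X$ by $z$. The linear contraction $E(x) := \int_\T \gamma_z(x) \, dz$ fixes the monomials of type $(p,p)$ and kills those of type $(p,q)$ with $p \neq q$. If $E(x^*x) = 0$ then $x = 0$, because the integrand is positive and continuous.

\section{The Cuntz-Krieger Uniqueness Theorem} \label{CK-sec}

In our notation, the definitions of \cite[Section~3]{ET} read as follows.

\begin{definition}
A vector $\zeta \in X^m$ is \emph{nonreturning} if $\zeta^* X^k \zeta = 0$ for $1 \leq k < m$.
\end{definition}

\noindent \textbf{Condition~(S):} For every positive $a \in A$, every $n \geq 1$, and every $\epsilon > 0$, some $X^m$ with $m > n$ contains a nonreturning unit vector $\zeta$ such that $\| \zeta^* a \zeta \| > \|a\| - \epsilon$.

\medskip

Covariance enters the proof only through the following lemma.

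\begin{lemma} \label{ann-lem}
Suppose that $\phi$ is injective. If $c \in \F$ and $cX^n = 0$ for some $n \geq 1$, then $c = 0$.
\end{lemma}

\begin{proof}
First let $n = 1$. The closed span $D$ of the monomials of type $(p,p)$ with $p \geq 1$ is an ideal of $\F$. The sum of a $C^*$-subalgebra and a closed ideal is closed, so $\F = A + D$. Write $c = a - d$ with $a \in A$ and $d \in D$.

Let $(u_\lambda)$ be an approximate identity for $K := \pi_A^{(1)}(\K(X)) = \clspan XX^*$. Then $u_\lambda \xi \to \xi$ for all $\xi \in X$, so $d u_\lambda \to d$. Since $cX = 0$, we have $d u_\lambda = a u_\lambda \in K$. Hence $d \in K$, say $d = \pi_A^{(1)}(T)$. Now $cX = 0$ says that $\phi(a) = T$. As $\phi$ is injective, $a \in J_X$, and covariance gives $a = d$. Thus $c = 0$.

If $cX^{n+1} = 0$ and $\xi \in X^n$, then $(c\xi)^*(c\xi)$ lies in $\F$ and annihilates $X$, so it is zero. Thus $cX^n = 0$, and the lemma follows by induction.
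\end{proof}

\begin{theorem}[{\cite[Theorem~3.9]{ET}}] \label{main-thm}
Let $X$ be a $C^*$-correspondence over $A$ that satisfies Condition~(S). Then every $*$-homomorphism $\rho : \OX \to B$ into a $C^*$-algebra that is injective on $A$ is injective.
\end{theorem}

\begin{proof}
Represent $B$ faithfully on a Hilbert space $H$. It suffices to prove that
\begin{equation} \label{goal-eq}
\| E(y) \| \leq \| \rho(y) \|
\end{equation}
for every finite sum $y$ of monomials. Indeed, \eqref{goal-eq} then holds on $\OX$ by continuity, so $\rho(x) = 0$ implies $E(x^*x) = 0$ and hence $x = 0$.

Fix $y$, and choose $n \geq 1$ so that its monomials have types $(p,q)$ with $p,q \leq n$. Let $Z$ be the set of all nonreturning vectors in the spaces $X^m$ with $m > n$. By Condition~(S),
\begin{equation} \label{separate-eq}
\text{if $a \in A$ is positive and $\zeta^* a \zeta = 0$ for all $\zeta \in Z$, then $a = 0$.}
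\end{equation}
In particular $\ker \phi$ has no nonzero positive element, so $\phi$ is injective.

For $\zeta \in Z$, let $P_\zeta$ be the projection onto
$$H_\zeta := \clspan \{ \rho(\xi\zeta) h : \xi \in X^n,\ h \in H \}.$$
Let $w$ be a monomial of $y$ of type $(p,q)$ with $p \neq q$, and let $\xi,\eta \in X^n$. By \eqref{mult-eq}, either $\eta^* w \xi$ or its adjoint lies in $X^{|p-q|}$. Since $1 \leq |p-q| \leq n$, we get $(\eta\zeta)^* w (\xi\zeta) = 0$. Thus $P_\zeta \rho(w) P_\zeta = 0$, and so
\begin{equation} \label{compress-eq}
P_\zeta \, \rho(y) P_\zeta = P_\zeta \, \rho(E(y)) P_\zeta .
\end{equation}

Let $C \subseteq \F$ be the $C^*$-algebra generated by $E(y)$. By \eqref{mult-eq}, both $E(y)$ and $E(y)^*$ multiply $X^n$ into itself, so $CX^n \subseteq X^n$. Hence each $H_\zeta$ reduces $\rho(C)$, and
$$\sigma(c) := \bigoplus_{\zeta \in Z} \rho(c)|_{H_\zeta}$$
defines a $*$-representation of $C$. Suppose $\sigma(c) = 0$, let $\xi \in X^n$, and put $a := (c\xi)^*(c\xi) \in A$. For every $\zeta \in Z$ we have $\rho(c\xi\zeta) = 0$, so $\zeta^* a \zeta \in A \cap \ker \rho = \{0\}$. By \eqref{separate-eq}, $a = 0$. Thus $cX^n = 0$, and $c = 0$ by Lemma~\ref{ann-lem}.

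So $\sigma$ is injective, hence isometric, and \eqref{compress-eq} gives
\[ \| E(y) \| = \| \sigma(E(y)) \| = \sup_{\zeta \in Z} \| P_\zeta \, \rho(y) P_\zeta \| \leq \| \rho(y) \|. \qedhere \]
\end{proof}

\begin{corollary}[{\cite[Corollary~3.10]{ET}}]
If $X$ satisfies Condition~(S), then every covariant representation $(\psi,\pi)$ of $X$ with $\pi$ injective induces an injective $*$-homomorphism on $\OX$.
\end{corollary}

\section{Left actions with a kernel} \label{kernel-sec}

The lengths of the vectors in $Z$ were used only to see that $\zeta^* X^k \zeta = 0$ for $1 \leq k \leq n$ and that $\phi$ is injective. This suggests the following weakening of Condition~(S).

\medskip

\noindent \textbf{Condition~(S$_0$):} For every nonzero $a \in A$ and every $n \geq 1$, there are $m \geq 0$ and $\zeta \in X^m$ such that $a\zeta \neq 0$ and $\zeta^* X^k \zeta = 0$ for $1 \leq k \leq n$.

\medskip

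The extra subspaces in the next proof play the role of the summands attached to singular vertices in \cite[Section~5]{Kat3}.

\begin{theorem} \label{kernel-thm}
Theorem~\ref{main-thm} remains true with Condition~(S$_0$) in place of Condition~(S), whether or not $\phi$ is injective.
\end{theorem}

\begin{proof}
Let $N := \ker \phi$, so that $NX^j = 0$ and $(X^j)^*N = 0$ for $j \geq 1$. In place of Lemma~\ref{ann-lem} we have, for $c \in \F$ and $n \geq 1$,
\begin{equation} \label{ann-eq}
\text{if $cX^n = 0$ and $cX^kN = 0$ for $0 \leq k < n$, then $c = 0$.}
\end{equation}
The proof is the same. For $n = 1$, injectivity of $\phi$ served only to show that $a \in J_X$, and this now holds because $cN = 0 = dN$ gives $aN = 0$. In the inductive step, $(c\xi)^*(c\xi)$ annihilates both $X$ and $N$.

Now follow the proof of Theorem~\ref{main-thm}, taking for $Z$ the set of all $\zeta \in \bigcup_{m \geq 0} X^m$ with $\zeta^* X^k \zeta = 0$ for $1 \leq k \leq n$. Condition~(S$_0$) gives \eqref{separate-eq}, and \eqref{compress-eq} holds as before. The spaces $L_k := \clspan \rho(X^kN)H$, $k \geq 0$, are mutually orthogonal because $NX^j = 0$ for $j \geq 1$. A monomial of type $(p,q)$ multiplies $X^kN$ into $X^{k+p-q}N$ if $q \leq k$, and annihilates it if $q > k$. Hence each $L_k$ reduces $\rho(C)$, and its projection also satisfies \eqref{compress-eq}.

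Add the restrictions to $L_0, \ldots, L_{n-1}$ to the direct sum $\sigma$. If $\sigma(c) = 0$, then $cX^n = 0$ as before. Moreover, for $v \in X^kN$ with $k < n$ we have $(cv)^*(cv) \in A \cap \ker \rho$, so $cv = 0$. By \eqref{ann-eq}, $\sigma$ is injective, and \eqref{goal-eq} follows.
\end{proof}

\begin{example}
The correspondence of any graph satisfying Condition~(L), with sinks allowed, satisfies Condition~(S$_0$). Here $X^k$ is the closed span of the partial isometries $s_\beta$ for paths $\beta$ of length $k$. Let $n \geq 1$, and let $v$ be a vertex with $a(v) \neq 0$. If no cycle is based at $v$, take $\zeta$ to be the vertex projection $p_v$. Otherwise choose a cycle at $v$, of length $t$ say. Let $\alpha = e_1 \ldots e_m$ run $n$ times around the cycle, continue along it as far as an exit, and end with that exit. If $s_\alpha^* s_\beta s_\alpha \neq 0$ with $|\beta| = k$, then $\beta\alpha$ begins with $\alpha$, so $\alpha$ has period $k$. This is impossible for $1 \leq k \leq n$, since $e_m \neq e_{m-kt}$. So we may take $\zeta = s_\alpha$.
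\end{example}

\section{Concluding Remarks}

Question~2 of \cite{ET} asks for a modification of Condition~(S) that yields a uniqueness theorem when the left action is not injective. Theorem~\ref{kernel-thm} provides one, and by the example above it contains the Cuntz-Krieger Uniqueness Theorem for graphs with sinks.

Question~1 of \cite{ET} asks whether Condition~(S) is necessary for simplicity when the left action is injective. A classical example shows that neither (S) nor (S$_0$) is. Let $A$ be simple and unital, and let $\theta$ be an automorphism of $A$ whose nonzero powers are all outer. Then $A \rtimes_\theta \Z$ is simple \cite{Kis}, and it equals $\OX$ for $X = Au$, where $u$ is the implementing unitary \cite{Pim}. For $\zeta = bu^m$, the equation $\zeta^* X \zeta = 0$ means $b^* A \, \theta(b) = 0$, which forces $b = 0$. For recent characterizations of simplicity by crossed product methods, see \cite{MS}.

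\end{document}
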